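# Supersingularity of pro-$p$ Iwahori invariants without admissibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a connected reductive group over a nonarchimedean local field $F$ of residue characteristic $p$, let $I$ be a pro-$p$ Iwahori subgroup, and let $R$ be an algebraically closed field of characteristic $p$. Ollivier and Vignéras gave two criteria, in terms of the Hecke module $V^I$, for an irreducible admissible $R$-representation $V$ to be supercuspidal. We remove the admissibility hypothesis. One criterion, that $V^I$ has a supersingular subquotient, remains valid for every $G$ whenever $V$ satisfies Schur's lemma. The other, that $V^I$ is supersingular, does not: for $\mathrm{GL}_n(F)$, and for all split groups when $F\neq\mathbb Q_p$, it survives exactly in semisimple rank at most one. For $\mathrm{GL}_3(\mathbb Q_p)$ the counterexample has a supersingular Hecke eigenvalue, which answers a question of Abe, Henniart, Herzig and Vignéras.

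## 1. Introduction

**1.1.** Let $F,G,I,R$ be as in the abstract. All representations are smooth, with coefficients in $R$. The Hecke algebra $\mathcal H$ of $I$ is finite over a central subalgebra $\mathcal Z$, which has a basis $(z_\lambda)$ indexed by the dominant cocharacters. The non-invertible $z_\lambda$ span an ideal $\mathcal J$. A module is *supersingular* if each of its elements is killed by a power of $\mathcal J$. For an irreducible representation $V$, consider the conditions:

1. $V$ is supercuspidal;
2. $V^I$ is supersingular;
3. $V^I$ has a nonzero supersingular subquotient.

Ollivier and Vignéras proved that they are equivalent when $V$ is admissible [OV, Thm. 5.3]. Henniart and Vignéras treated arbitrary coefficient fields of characteristic $p$, still for admissible $V$ [HV2].

**1.2.** Admissibility is a real restriction. Irreducible non-admissible representations were found by Le [Le], and then in growing generality in [GLS], [Hu], [LS] and [Ko]. For $\mathrm{GL}_2$, Barthel and Livné avoid the hypothesis by a finiteness lemma [BL], whose analogue for $\mathrm{GL}_3$ is false [Xu].

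We call an irreducible $V$ *supercuspidal* if it is not a subquotient of $\mathrm{Ind}_P^G\sigma$ with $P\ne G$ and $\sigma$ irreducible with a central character. When $R$ is uncountable, Schur's lemma holds and central characters are automatic.

**Question 1.** Are (1) and (3) equivalent without admissibility?

**Question 2.** Do they imply (2)?

For irreducible quotients of the universal modules $\pi(\rho,\chi)=\chi\otimes\mathrm{ind}_K^G\rho$, the extension of [OV] is the closing question of [Q].

**1.3.** The answer to Question 1 is positive for every group. The correct substitute for (2) is:

(2′) every nonzero finitely generated submodule of $V^I$ has a nonzero supersingular quotient.

**Theorem 1.** *Let $V$ be an irreducible representation of $G$. Conditions (2′) and (3) are equivalent, and they imply (1). If $\mathrm{End}_G(V)=R$, then (1), (2′) and (3) are equivalent, and when they fail some $z_\lambda\in\mathcal J$ acts on $V^I$ by a nonzero scalar.*

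If $V$ is admissible, then $\mathrm{End}_G(V)=R$ and (2′) is the same as (2). Comparison with [OV] shows that our notion of supercuspidality is then the usual one.

**1.4.** The answer to Question 2 depends on the rank. There is no restriction on $p$, on the characteristic of $F$, or on the algebraically closed field $R$.

**Theorem 2.** *Suppose that $G=\mathrm{GL}_n(F)$, or that $G$ is split and $F\neq\mathbb Q_p$. The following are equivalent:*

- *$V^I$ is supersingular for every supercuspidal $V$ with a central character;*
- *$G$ has semisimple rank at most one.*

*The counterexamples satisfy (3). For $\mathrm{GL}_3(\mathbb Q_p)$, one of them is a quotient of $\pi(\rho,\chi)$ with $\chi$ supersingular.*

The last assertion answers the question of [Q] in the negative. We obtain a supersingular eigenvalue only for this group. We do not decide Question 2 for non-split groups, or for the remaining groups over $\mathbb Q_p$.

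**1.5.** Theorem 1 is proved in §3 by adapting the change of weight method of [Her] and [AHHV] to a setting without Hecke eigenvalues.

The counterexamples come from a gluing argument (§4.2), which produces a common irreducible quotient of several representations. One of them forces some $z_\lambda$ not to be nilpotent, and the others force supercuspidality. For $F\ne\mathbb Q_p$ the input is a computation in rank one (§4.4). For $F=\mathbb Q_p$ it is a spanning lemma (§5.1), whose proof borrows a valuation estimate from Arsovski's work on the $p$-adic Kakeya problem [Ar]. Theorem 2 is proved in §6.

## 2. Notation and preliminaries

### 2.1. Groups and Hecke algebras

Let $T$ be a maximal split torus, with centralizer $Z$, normalizer $\mathcal N$ and Weyl group $W_0$. Let $B=ZU$ be a minimal parabolic subgroup, with simple roots $\Delta$. Let $K\supset I$ be a special parahoric subgroup in good position, with $U\cap K\subset I$, and let $\mathcal C$ be the alcove of $I$.

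For $H\subset G$, put $H^0=H\cap K$, and let $H^1$ be the intersection of $H$ with the pro-$p$ radical of $K$. Parabolic subgroups $P=MN$ are standard, and bars denote opposites. The simple roots of $M$ form $\Delta_M$, and $M_J$ is the Levi subgroup attached to $J\subset\Delta$. The root subgroups of $M$ generate a subgroup $M'$.

Embed $\Lambda=X_*(T)$ in $T$ by $\lambda\mapsto\lambda(\varpi)$, and write $z_\lambda$ for the basis of $R[\Lambda]$. Let $\Lambda^+$ be the dominant monoid and $\Lambda_M$ the subgroup of elements central in $M$. Put
$$\mathcal Z=R[\Lambda^+],\qquad \mathcal Z_M=R[\Lambda^+\cap\Lambda_M].$$
Call $\lambda\in\Lambda_M$ *strict for $M$* if $\langle\alpha,\lambda\rangle>0$ for all $\alpha\in\Delta\setminus\Delta_M$. For $\alpha\in\Delta$, fix $\lambda_\alpha$ strict for $M_{\Delta\setminus\{\alpha\}}$, and put $z_\alpha=z_{\lambda_\alpha}$. For split adjoint groups we take the fundamental coweights.

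Let $(T_w)$ be the standard basis of $\mathcal H$. In $\mathcal H$, the element $z_\lambda$ is the sum of the Bernstein elements $E(\mu)$ for $\mu\in W_0\lambda$. By the product formula for these elements [Vi],
$$z_\lambda T_\lambda=T_\lambda^2,\qquad z_\lambda=\sum_{\mu\in W_0\lambda}T_\mu+(\text{terms of smaller length}).\tag{2.1}$$

We write $V\preceq V'$ if $V$ is a subquotient of $V'$, and $V\sim V'$ if also $V'\preceq V$. A finitely generated subquotient of a directed union is a subquotient of one of its terms.

### 2.2. Two actions of the centre

For a representation $\Sigma$ of $M$ and $\lambda\in\Lambda_M$, let $z_\lambda$ act on $\mathrm{Ind}_P^G\Sigma$ through the action of $\lambda^{-1}$ on $\Sigma$.

**Lemma 2.1.** *On $(\mathrm{Ind}_P^G\Sigma)^I$, this action of $\mathcal Z_M$ is the Hecke action.*

*Proof.* By [OV, Prop. 4.4, Lemma 4.5], the invariant functions supported on $PI$ generate this $\mathcal H$-module, and $T_\lambda$ acts on them through $\lambda^{-1}$. In particular it acts bijectively on them, so $z_\lambda=T_\lambda$ there by (2.1). Both actions commute with $\mathcal H$. ∎

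Consequently, a subrepresentation of $\mathrm{Ind}_P^G\Sigma$ generated by $I$-invariants is $\mathcal Z_M$-stable. Any $G$-map from such a subrepresentation, or from $X=\mathrm{ind}_I^G1$, to some $\mathrm{Ind}_P^G\Sigma'$ is $\mathcal Z_M$-linear.

### 2.3. Weights

A *weight* is an irreducible representation $\rho$ of $K$. It has a parameter $(\psi,\Delta(\rho))$, where $\psi$ is the character of $Z^0$ on $\rho_{U^0}$. The weight $\rho_M=\rho_{N^0}$ of $M$ has parameter $(\psi,\Delta(\rho)\cap\Delta_M)$. Put
$$Y_\rho=\mathrm{ind}_K^G\rho,\qquad \Pi_\psi=\mathrm{Ind}_B^G\,\mathrm{ind}_{Z^0}^Z\psi .$$
We use the following results. The first two are in [HV1] and [AHHV, III.13–14], and the third is [AHeV, Thm. 1.1].

**(W1)** There are compatible inclusions $Y_\rho\subset\mathrm{Ind}_P^GY_{\rho_M}\subset\Pi_\psi$. Every map $Y_\rho\to\mathrm{Ind}_P^G\Sigma$ is induced by a unique map $Y_{\rho_M}\to\Sigma$.

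**(W2)** If $\Delta(\rho)\subset\Delta_M$ and $\lambda$ is strict for $M$, then $\mathrm{Ind}_P^GY_{\rho_M}=Y_\rho[z_\lambda^{-1}]$.

**(W3)** Let $\alpha\in\Delta(\rho)$, and let $\rho'$ have parameter $(\psi,\Delta(\rho)\setminus\{\alpha\})$. If $\lambda\in\Lambda^+$ and $\langle\alpha,\lambda\rangle>0$, then
$$z_\lambda Y_\rho\subset Y_{\rho'},\qquad z_\lambda(1-\tau_\alpha)Y_{\rho'}\subset Y_\rho .$$

Here $\tau_\alpha=0$ unless $\psi$ is trivial on $Z^0\cap M'_\alpha$. In that case $\tau_\alpha$ is the operator $\varphi\mapsto\varphi(a_\alpha^{-1}\,\cdot\,)$ on $\mathrm{ind}_{Z^0}^Z\psi$, where $a_\alpha$ lifts the $\alpha$-negative generator of $(Z\cap M'_\alpha)/(Z^0\cap M'_\alpha)\cong\mathbb Z$. A power of $\tau_\alpha$ is then $z_\nu$, with $\nu$ a negative multiple of $\alpha^\vee$, and $\tau_\alpha$ preserves $Y_{\rho_M}$ if $\alpha\notin\Delta_M$. For split $G$, a nonzero $\tau_\alpha$ equals $z_{-\alpha^\vee}$.

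### 2.4. Steinberg representations

Let $J\subset\Delta$ be orthogonal to $\Delta_M$. Let $Q$ be the parabolic subgroup with Levi subgroup $L=M_{\Delta_M\cup J}$. A representation $\Sigma$ of $M$ which is trivial on $Z\cap M'_\alpha$ for all $\alpha\in J$ extends to a representation $e(\Sigma)$ of $L$ trivial on $M'_J$. For $P\cap L\subset P_1\subset L$, let $\mathrm{St}$ be the generalized Steinberg quotient of $\mathrm{Ind}_{P_1}^L1$, and put
$$\mathbb I(\Sigma)=\mathrm{Ind}_Q^G\bigl(e(\Sigma)\otimes\mathrm{St}\bigr).$$
The functor $\mathbb I$ is exact and preserves directed unions and intersections.

The facts below hold for arbitrary $\Sigma$. Indeed, $M'_J$ acts trivially on $e(\Sigma)$, so they reduce to the results of [GK2] and [Ly] on $\mathrm{St}|_{M'_J}$; see [AHHV, II.7–8, III.18] and [AHV, §4].

**(S1)** $\mathrm{Ind}_P^G\Sigma$ has a finite functorial filtration whose quotients are the $\mathbb I(\Sigma)$ for the various $P_1$. The subrepresentations of $e(\Sigma)\otimes\mathrm{St}$ are the $e(\Sigma')\otimes\mathrm{St}$ with $\Sigma'\subset\Sigma$.

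**(S2)** The subrepresentation $e(\Sigma)\otimes\mathrm{Ind}_{P_1}^L1$ of $\mathrm{Ind}_{P\cap L}^L\Sigma$ maps onto $e(\Sigma)\otimes\mathrm{St}$. This map is surjective on $(I\cap L)$-invariants. It is bijective on $\mathrm{Hom}_{L^0}(\rho,-)$ for every weight $\rho$ contained in its target.

By (S2) and [OV, Prop. 4.4], Lemma 2.1 also holds for $e(\Sigma)\otimes \mathrm{St}$ and for $\mathbb I(\Sigma)$.

### 2.5. The universal module

Identify $X$ with $R[G/I]$, and let $\ell(g)$ be the length of $IgI$. Below, $U'$ denotes an $\mathcal N$-conjugate of $U$.

**Lemma 2.2.** *Let $w\in\mathcal N$.*

*(a) If $u\in U'$ and $\ell(uw)\le\ell(w)$, then $uw\in(I\cap U')wI$.*

*(b) For a suitable $U'$, we have $I\cap U'\subset wIw^{-1}$ and $wIw^{-1}\cap\bar U'\subset I$.*

*Proof.* (a) Retract a minimal gallery from $\mathcal C$ to $uw\mathcal C$ onto the apartment along $U'$. The result joins $\mathcal C$ to $w\mathcal C$, so it is minimal, and it has the same type. Hence $uw\mathcal C\in Iw\mathcal C$, say $uw\mathcal C=u_1\bar u_1w\mathcal C$ with $u_1\in I\cap U'$ and $\bar u_1\in I\cap\bar U'$. Then $u^{-1}u_1\bar u_1$ lies in the Iwahori subgroup of $w\mathcal C$. The Iwahori decomposition gives $u^{-1}u_1\in wIw^{-1}$.

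(b) Take generic points $x\in\mathcal C$ and $y\in w\mathcal C$. For each root $\delta$, the sign of $\delta(y-x)$ gives an inclusion between $I\cap U_\delta$ and $wIw^{-1}\cap U_\delta$. These signs define $U'$. ∎

**Lemma 2.3.** *The map $X\to\mathrm{Ind}_B^G(X_U)$ is injective and $\mathcal Z$-linear. Each $X_{U'}$ is torsion-free over $\mathcal Z$.*

*Proof.* Linearity follows from Lemma 2.1. Thus $z_\lambda$ acts as $\lambda^{-1}$ on $X_U=R[\mathcal N/Z^1]$, which is free over $R[\Lambda]$. Conjugation gives the last assertion.

If the kernel were nonzero, it would contain a nonzero element $\sum c_w1_{IwI}$, whose image in every $X_{U'}$ vanishes. Take $w$ of maximal length with $c_w\neq0$, and $U'$ as in Lemma 2.2(b). By Lemma 2.2(a), the image in $X_{U'}$ has coefficient $c_w$ at $U'wI$, a contradiction. ∎

## 3. Supercuspidality and supersingular subquotients

### 3.1. An embedding result

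**Proposition 3.1.** *Let $V$ be irreducible. Let $P_0=M_0N_0$ and $f\in1+(\mathcal J\cap\mathcal Z_{M_0})$. Suppose that $V\preceq\mathcal Y$, where $\mathcal Y$ is a $\mathcal Z_{M_0}[G]$-subquotient of some $\mathrm{Ind}_{P_0}^G\Sigma$ and $f\mathcal Y=0$. Then $V$ embeds in $\mathbb I(\sigma)$ for an irreducible representation $\sigma$ of a proper Levi subgroup, and an element of $1+\mathcal J$ kills $V^I$.*

*Proof.* **Step 1.** Choose the data with $M_0$ maximal. Then $M_0\neq G$, because $\mathcal J\cap\mathcal Z_G=0$. Put $A=\mathcal Z_{M_0}$ and $z=\prod_{\alpha\notin\Delta_{M_0}}z_\alpha$.

For this $P_0$ and $f$, no $\mathcal Y$ as in the statement is $z$-power torsion. Otherwise, after filtering, we may assume that $z_\alpha\mathcal Y=0$ for some $\alpha\notin\Delta_{M_0}$. Let $f'$ be obtained from $f$ by deleting the terms $z_\lambda$ with $\langle\alpha,\lambda\rangle>0$. For large $k$, the element $z_\alpha$ divides $(f-f')^{p^k}$ in $A$. So $f'^{\,p^k}$ kills $\mathcal Y$, and we could add $\alpha$ to $\Delta_{M_0}$.

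**Step 2.** Let $M\subset M_0$. A *chain* in a $\mathcal Z_M[G]$-module consists of subrepresentations
$$W_2\subset V_2\subset V_1\subset W_1$$
such that $V_1/V_2\cong V$, the $W_i$ are $A$-stable, and
$$fW_1\subset W_2,\qquad (z_\lambda-z^n)W_1\subset W_2$$
for some $n\geq1$ and some $\lambda$ strict for $M$.

Given a $\mathcal Z_M[G]$-submodule $E$, a chain induces one in $E$ if $V_1\cap E\not\subset V_2$, and one in the quotient by $E$ otherwise. Chains also lift from quotients.

Take $M$ minimal such that some $\mathrm{Ind}_P^G\Sigma$ contains a chain; $M_0$ has this property. Let $J$ be the set of $\alpha\in\Delta$ orthogonal to $\Delta_M$ such that $Z\cap M'_\alpha$ acts trivially on $\Sigma$. Choose $\Sigma$ with $J$ maximal.

By (S1), some $\mathbb I(\Sigma)$ contains a chain. Divide $\Sigma$ by a subrepresentation $\Sigma_2$ which is maximal subject to $V_1\cap\mathbb I(\Sigma_2)\subset V_2$. We may then assume that
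$$V_1\cap\mathbb I(\Sigma')\not\subset V_2\quad\text{for every nonzero }\Sigma'\subset\Sigma.\tag{3.1}$$

**Step 3.** We show that $V_2=0$. If not, take a weight $\rho\subset V_2$ with $\Delta(\rho)$ minimal. It corresponds to a map $\phi:Y_{\rho_L}\to e(\Sigma)\otimes\mathrm{St}$, with image $e(\Sigma')\otimes\mathrm{St}$ for some $\Sigma'\neq0$. The induced surjection
$$\Phi:\mathrm{Ind}_Q^GY_{\rho_L}\longrightarrow\mathbb I(\Sigma')$$
is $\mathcal Z_M$-linear, and its target contains a chain by (3.1).

Suppose that $\Delta(\rho)\subset\Delta_L$. The chain passes to $\mathbb I(\Sigma')/\Phi(Y_\rho)$, which is $z_\lambda$-power torsion by (W2). This contradicts Step 1.

So there is $\alpha\in\Delta(\rho)\setminus\Delta_L$. Let $\mu$ be strict for $L$. By (W3), $\Phi\circ z_\mu(1-\tau_\alpha)$ maps $Y_{\rho'}$ into $V_2$. This map is zero by minimality of $\Delta(\rho)$, so (W1) gives
$$\phi\circ(1-\tau_\alpha)=0.$$
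In particular $\tau_\alpha\neq0$. There are two cases.

a/ *$\alpha$ is orthogonal to $\Delta_M$.* By (S2) and (W1), there is a nonzero map $Y_{\rho_M}/(1-\tau_\alpha)\to\Sigma$. The normal subgroup $Z\cap M'_\alpha$ of $M$ commutes with $M'$, and $M=(B\cap M)(K\cap M')$. Evaluating functions on $K\cap M'$ shows that $Z^0\cap M'_\alpha$ acts trivially on $\rho_M$, and that $a_\alpha^{-1}$ and $\tau_\alpha$ agree on $\rho_M$. Hence $Z\cap M'_\alpha$ acts trivially on a nonzero subrepresentation of $\Sigma$. By (3.1), this contradicts the maximality of $J$.

b/ *$\alpha$ is not orthogonal to $\Delta_M$.* Let $M_1\subsetneq M$ correspond to the roots of $\Delta_M$ orthogonal to $\alpha$. Let $z_\nu$ be a power of $\tau_\alpha$ as in §2.3. For large $m$, the element $m\lambda+\nu$ is strict for $M_1$, and
$$\Phi\circ z_{m\lambda+\nu}=z_\lambda^m\circ\Phi .$$
The source of $\Phi$ lies in the parabolic induction of $Y_{\rho_{M_1}}$. The preimage of our chain is therefore a chain for $M_1$, with exponent $mn$. This contradicts the minimality of $M$.

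**Step 4.** Now $V=V_1$. By (3.1), it lies in $\mathbb I(\Sigma')$ for every nonzero $\Sigma'\subset\Sigma$. The intersection $\sigma$ of these $\Sigma'$ is thus nonzero, hence irreducible, and $V\subset\mathbb I(\sigma)$. Since $W_2=0$, the element $f$ kills $V$. By Lemma 2.1 it kills the Hecke module $V^I$. ∎

### 3.2. Proof of Theorem 1

Clearly (2′) implies (3). The conclusion of Proposition 3.1 excludes (3), because $1+\mathcal J$ acts injectively on supersingular modules.

If (1) fails, the proposition applies with $f=1-cz_\lambda$, for a strict $\lambda$ and a suitable scalar $c$. So (3) implies (1).

Suppose that (2′) fails. Then $\mathfrak m\mathcal J=\mathfrak m$ for some nonzero finitely generated $\mathfrak m\subset V^I$. By Nakayama's lemma, some $f\in1+\mathcal J$ kills $\mathfrak m$. Hence $V$ is a quotient of $X/fX$, and the proposition applies by Lemma 2.3. Therefore (3) fails, and $V\subset\mathbb I(\sigma)$ with $\sigma$ an irreducible representation of some $M\neq G$.

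Assume moreover that $\mathrm{End}_G(V)=R$. As $V$ is generated by $V^I$, it is $\mathcal Z_M$-stable. So each $z_\lambda\in\mathcal Z_M$ acts on $V$ by a nonzero scalar, and $\Lambda_M$ acts on $\sigma$ by scalars. The centre of $M$ is compact modulo $\Lambda_M$, so $\sigma$ has a central character. Thus (1) fails. ∎

**Corollary 3.2.** *Let $V$ be irreducible. If every $z_\alpha$ has a nonzero kernel on $V^I$, then $V$ satisfies (1), (2′) and (3).*

Indeed, if (2′) fails then $V\subset\mathbb I(\sigma)$, on which $z_\alpha$ is injective for $\alpha\notin\Delta_M$.

## 4. Subquotients of compact inductions

From now on $G$ is split. Write $Y_\psi$ for the compact induction of the weight with parameter $(\psi,\emptyset)$. By [CL], this weight is generated by the function $y_\psi\in\Pi_\psi$ which is supported on $B\bar U^0$ and takes the canonical generator of $\mathrm{ind}_{T^0}^T\psi$ as its value on $\bar U^0$.

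### 4.1. Detecting compact inductions

Put
$$\mathbf H^i(V)=\varinjlim H^i(U_1,V),$$
where $U_1$ runs over the compact open subgroups of $\bar U$ and the transition maps are corestrictions. These form a cohomological $\delta$-functor to smooth representations of $T$, which commutes with directed unions. They are a localized form of Emerton's derived ordinary parts [Em]; compare Heyer [Hey].

Let $h_\lambda$ denote the action of $\lambda^{-1}\in T$. This makes $\mathbf H^i(V)$ an $R[\Lambda]$-module. The *rank* of $V$ is the rank of $\mathbf H^0(V)$. A $T$-submodule of positive rank contains a non-torsion $T^0$-eigenvector, as one sees by extending scalars to the fraction field of $R[\Lambda]$.

For a representation $D$ of $K$, the Iwasawa decomposition and Shapiro's lemma give
$$\mathbf H^i(\mathrm{ind}_K^GD)=\mathrm{ind}_{T^0}^T\,H^i(\bar U^0,D).\tag{4.1}$$

For $s\in\Sigma$, let $f_s\in\mathrm{Ind}_P^G\Sigma$ be supported on $P\bar N^0$, with value $s$ on $\bar N^0$. Let $M^-=\{m\in M: m\bar N^0m^{-1}\subset\bar N^0\}$. Then
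$$f_{ms}=\sum_{u\in\bar N^0/m\bar N^0m^{-1}}um\,f_s\qquad(m\in M^-).\tag{4.2}$$
In particular, $\mathbf H^0(Y_\psi)$ is free on the class $[y_\psi]$, and the endomorphism $z_\lambda$ acts on it as $h_\lambda$.

**Lemma 4.1.** *(a) A nonzero subrepresentation of $\Pi_\psi$ contains $gY_\psi$ for some nonzero $g\in\mathcal Z$. Hence any two of them have nonzero intersection, and the finitely generated ones are $\sim Y_\psi$.*

*(b) Let $x_1,\dots,x_r\in\mathbf H^0(V)$ be $T^0$-eigenvectors, with characters $\psi_i$. There are $\lambda\in\Lambda$ and maps $\phi_i:Y_{\psi_i}\to V$ with $[\phi_i(y_{\psi_i})]=h_\lambda x_i$. If the $x_i$ are independent over $R[\Lambda]$, then $\bigoplus Y_{\psi_i}\to V$ is injective.*

*Proof.* (a) The subrepresentation contains a weight $\rho$. By (W1), $\rho$ has character $\psi$ and $\mathrm{Hom}_G(Y_\rho,\Pi_\psi)=R[\Lambda]$. Now apply (W3) repeatedly. For the last assertion use (W2).

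(b) Consider one $x=x_i$. After applying some $h_\mu$, it is represented by a $T^0$-eigenvector $v\in V^{\bar U^0}$. Take $\lambda$ strict for $T$ such that $\lambda U^0\lambda^{-1}$ fixes $v$. Then $I\cap\lambda^{-1}K\lambda$ fixes $\lambda^{-1}v$, so
$$v'=\sum_{u\in\bar U^1/\lambda^{-1}\bar U^0\lambda}u\lambda^{-1}v$$
is an $I$-fixed eigenvector. It defines a $K$-map from the finite principal series of $\psi_i$ to $V$. This map sends $y_{\psi_i}$ to $\sum_{u\in\bar U^0/\bar U^1}uv'$, whose class is $h_\lambda x$. This gives $\phi_i$.

As in (a), a nonzero kernel would contain a nonzero vector $(g_iy_{\psi_i})_i$ with $g_i\in\mathcal Z$. This would be a relation among the $x_i$. ∎

### 4.2. Common quotients

**Lemma 4.2.** *Let $\phi,\iota:Y_\rho\to\mathcal V$ be maps, with $\phi$ surjective and $\iota$ injective. Let $E\subset\mathcal V$ be a nonzero subrepresentation with $E\cap\iota(Y_\rho)=0$. Then $E$ embeds in $\mathcal V/(\phi-\iota)Y_\rho$.*

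*Proof.* We have $\phi^{-1}(E)\cap(\phi-\iota)^{-1}(E)\subset\iota^{-1}(E)=0$. Since $\phi^{-1}(E)\neq0$, Lemma 4.1(a) gives $(\phi-\iota)^{-1}(E)=0$. ∎

Fix $\psi$, and call $\mathcal V$ *large* if $Y_\psi\preceq\mathcal V$. By Lemma 4.1(a), if an extension is large then so is one of its two terms. Consider the following properties, in which all weights have character $\psi$.

**(A)** $Y_\psi\oplus Y_\psi\preceq Y_\psi$.

**(B)** For some $\rho$ and some $z_\lambda\in\mathcal J$, there is a large quotient $\mathcal V$ of $Y_\rho$ onto which every $z_\lambda^kY_\rho$ surjects.

**(C)** For each $\alpha\in\Delta$, some $\mathcal S_\alpha=Y_{\rho_\alpha}/z_\alpha^nY_{\rho_\alpha}$ is large.

**Proposition 4.3.** *Assume (A), (B) and (C). Then $G$ has an irreducible representation $V$ which satisfies (1) and (3) but not (2). It can be chosen to be a quotient of any given large $\mathcal S\preceq Y_\psi$.*

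*Proof.* Let $\mathcal V$ be any large quotient of $Y_\rho$, and let $\mathcal S\preceq Y_\psi$ be large. Some quotient $\mathcal S'$ of $\mathcal S$ admits an embedding $\iota:Y_\rho\to\mathcal S'$. By (A), some quotient of $\mathcal V$ contains $\mathcal S'\oplus Y_\psi$. Apply Lemma 4.2 to this quotient, with $E=Y_\psi$. We get a large quotient of $\mathcal V$ in which $\phi=\iota$, so it is also a quotient of $\mathcal S$.

Start with the $\mathcal V$ of (B), and do this successively for $\mathcal S$ and for each $\mathcal S_\alpha$. The result is nonzero and finitely generated. Let $V$ be an irreducible quotient of it.

Let $v\in V^I$ be the image of a generator of $\rho^I$. Each $vz_\lambda^k$ generates $V$, so (2) fails. As $V$ is a quotient of $\mathcal S_\alpha$, each $z_\alpha$ has a nonzero kernel on $V^I$. Corollary 3.2 finishes the proof. ∎

### 4.3. Levi subgroups

A superscript $M$ denotes the corresponding object for $M$.

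**Lemma 4.4.** *(a) If $\bigoplus_{i=1}^rY^M_{\psi_i}\preceq Y_\psi^M$, then $\bigoplus_{i=1}^r Y_{\psi_i}\preceq Y_\psi$.*

*(b) Let $\Delta(\rho)\subset\Delta_M$ and $g\in\mathcal Z$. If $Y^M_{\psi'}\preceq Y_{\rho_M}/g$, then $Y_{\psi'}\preceq Y_\rho/g$.*

*(c) If $M\neq G$ and (A) holds for $(M,\psi)$, then (A) and (B) hold for $(G,\psi)$.*

*Proof.* For (a) and (b), apply $\mathrm{Ind}_P^G$ and use (W1), (W2) and finite generation.

In (c), property (A) follows from (a). Put $y=y_\psi^M$. There is a surjection $\phi:Y^M_\psi\to\Sigma_0$ whose target contains $\iota(Y_\psi^M)\oplus E$, with $\iota$ injective and $E\cong Y_\psi^M$. Write $\iota(y)=a\phi(y)$ with $a\in R[M]$. Take $\lambda$ strict for $M$, and $n$ such that $\lambda^{-n}a\in R[M^-]$. By Lemma 4.2,
$$\Sigma=\Sigma_0/(\phi-\lambda^{-n-1}\iota)Y^M_\psi$$
contains $Y_\psi^M$. The image $s$ of $y$ in $\Sigma$ lies in $R[M^-]\lambda^{-1}s$. By (4.2), $f_s\in R[G]z_\lambda f_s$.

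The vector $f_s$ generates the image $\mathcal V$ of $Y_\psi$ in $\mathrm{Ind}_P^G\Sigma$. So $z_\lambda\mathcal V=\mathcal V$, and (W2) gives $\mathcal V=\mathrm{Ind}_P^G\Sigma$. This representation contains $Y_\psi$, which proves (B). ∎

### 4.4. The case $F\neq\mathbb Q_p$

For $\mathrm{GL}_2$ and generic weights, explicit invariants of $Y_\psi/z$ were computed by Hendel [Hen]. The following argument treats all weights and all $F\neq\mathbb Q_p$ at once.

**Lemma 4.5.** *Let $F\ne\mathbb Q_p$, let $G$ have semisimple rank one, and let $z=z_\lambda\in\mathcal J$. For every $\psi$ there are $n,\psi',\psi_1,\psi_2$ with*
$$Y_{\psi'}\subset Y_\psi/z^nY_\psi,\qquad Y_{\psi_1}\oplus Y_{\psi_2}\preceq Y_\psi .$$

*Proof.* We first show that $\mathbf H^1(\Pi_\psi)=0$, as in [Ha]. The open Bruhat cell contributes compactly supported functions on $\bar U\cong F$, which are acyclic. On the quotient, $\bar U$ acts trivially, so corestriction on $H^1$ is dual to the transfer
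$$\varpi^{-k}\mathcal O_F\to\mathcal O_F,\qquad x\mapsto q^kx,$$
where $q$ is the order of the residue field. Since $F\neq\mathbb Q_p$, its image lies in $p\mathcal O_F$ for large $k$. This proves the vanishing.

Next, $\dim H^1(\bar U^0,\rho)\geq2$ for every weight $\rho$. If $F$ has characteristic $0$, the dual of $\rho$ is a nonzero cyclic module of finite length over $R[[\bar U^0]]$, a power series ring in $[F:\mathbb Q_p]\geq 2$ variables. By Krull's theorem it needs at least two relations. If $F$ has characteristic $p$, then $H^1(\bar U^0,R)$ is infinite dimensional, and it maps to $H^1(\bar U^0,\rho)$ with finite dimensional kernel.

By (4.1) and the long exact sequence,
$$\mathcal S=\Pi_\psi/Y_\psi=\bigcup_n z^{-n}Y_\psi/Y_\psi$$
has rank at least two. Lemma 4.1(b) gives a subrepresentation $Y'=Y_{\psi'}\subset\mathcal S$, and the first assertion follows.

Apply that assertion to $\psi'$, and choose $m$ such that $Y'/z^mY'$ has positive rank. Since $\mathbf H^0(z^mY')=\mathbf H^0(Y')$, the image of $\mathbf H^0(\mathcal S)$ in $\mathbf H^0(\mathcal S/z^mY')$ is $\mathbf H^0(\mathcal S)/\mathbf H^0(Y')$. It has positive rank. It injects into $\mathbf H^0(\mathcal S/Y')$, so it meets $\mathbf H^0(Y'/z^mY')$ trivially. We obtain two independent eigenvectors, and hence $Y_{\psi_1}\oplus Y_{\psi_2}\subset\mathcal S/z^mY'$. This finitely generated subquotient of $\Pi_\psi$ is a subquotient of $Y_\psi$. ∎

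**Proposition 4.6.** *If $F\neq\mathbb Q_p$ and $G$ has semisimple rank at least two, then (A), (B) and (C) hold for some $\psi$.*

*Proof.* There are finitely many $\psi$. Call $\psi$ minimal for $G$ if $Y_{\psi'}\preceq Y_\psi$ implies $Y_{\psi'}\sim Y_\psi$. Take $\psi_0$ minimal for $G$, and a Levi subgroup $M$ of semisimple rank one. Take $\psi$ minimal for $M$ with $Y^M_\psi\preceq Y^M_{\psi_0}$. By Lemma 4.4(a), $\psi$ is also minimal for $G$.

Lemma 4.5 and minimality give (A) for $M$. Lemma 4.4(c) then gives (A) and (B) for $G$. Finally, Lemma 4.5 for $M_\alpha$ and Lemma 4.4(b) give $Y_{\psi'}\preceq Y_\psi/z_\alpha^n$ for some $\psi'$ and $n$. By minimality this is (C). ∎

## 5. The group $\mathrm{PGL}_3(\mathbb Q_p)$

In this section $G=\mathrm{PGL}_3(\mathbb Q_p)$, $\Delta=\{\alpha,\beta\}$ and $\gamma=\alpha+\beta$. Largeness refers to the trivial character. Let $Y_J$ be the compact induction of the weight $(1,J)$. Thus $Y=Y_\emptyset$ is induced from the Steinberg weight $\mathrm{st}$, and $Y_\Delta$ from the trivial weight.

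We have $\mathcal Z=R[z_\alpha,z_\beta]$. Put
$$\theta_\alpha=z_\alpha^2-z_\beta,\qquad\theta_\beta=z_\beta^2-z_\alpha,\qquad \mathcal L_J=\prod_{\delta\in J}\frac{z_\delta}{\theta_\delta}\cdot Y_J\ \subset\ \Pi_1\otimes_{\mathcal Z}\mathrm{Frac}\,\mathcal Z .$$
By (W3), for $\delta\notin J$ we have $\theta_\delta\mathcal L_{J\cup\{\delta\}}\subset\mathcal L_J\subset\mathcal L_{J\cup\{\delta\}}$. Write $\theta=\theta_\alpha$ and $z=z_\alpha$. The representations
$$\mathcal A=\mathcal L_{\{\alpha\}}/Y,\qquad\mathcal B=\mathcal L_\Delta/\mathcal L_{\{\beta\}}$$
are modules over $\mathcal Z/\theta=R[z]$. Multiplication by $\theta$ embeds $\mathcal A$ in $Y/\theta Y$. Let $M=M_\alpha\cong\mathrm{GL}_2(\mathbb Q_p)$.

### 5.1. A divisible representation

**Lemma 5.1.** *The characteristic functions of the cosets of lattices of covolume one span $C_c^\infty(\mathbb Q_p^2,R)$.*

*Proof.* Let $\mu$ be a linear form killing these functions, and fix $c\geq0$. It suffices to show, for all large $n$, that $\mu$ kills the cosets of $p^c\mathbb Z_p^2$ in $p^{-n}\mathbb Z_p^2$. Rescale by $p^n$, so that $\mu$ kills the cosets of all lattices of index $p^{2n}$ in $\mathbb Z_p^2$. Put
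$$\hat\mu(\epsilon,\eta)=\int_{\mathbb Z_p^2}(1+\epsilon)^x(1+\eta)^y\,d\mu\ \in R[[\epsilon,\eta]].$$
We must show that $\hat\mu\in(\epsilon^{p^{n+c}},\eta^{p^{n+c}})$.

For $a\in\mathbb Z$, put $\zeta_a=((1+\epsilon)^a-1)/\epsilon$. The lattice $\{x+ay\equiv0\bmod p^{2n}\}$ gives
$$\hat\mu(\epsilon,\epsilon\zeta_a)\equiv0\pmod{\epsilon^{p^{2n}}}.$$

Suppose that $\hat\mu$ is nonzero, of order $D$. Then $\epsilon^{-D}\hat\mu(\epsilon,\epsilon\zeta)$ is a restricted power series in $\zeta$ over $R[[\epsilon]]$. Its reduction is a nonzero polynomial of degree $d\leq D$. By Weierstrass preparation, the series is a unit times a monic polynomial $h$ of degree $d$. So $\mathrm{val}_\epsilon h(\zeta_a)\geq p^{2n}-D$ for all $a$.

Lagrange interpolation at $\zeta_0,\dots,\zeta_d$ gives
$$1=\sum_{a=0}^d\frac{h(\zeta_a)}{\prod_{b\neq a}(\zeta_a-\zeta_b)},$$
and $\mathrm{val}_\epsilon(\zeta_a-\zeta_b)=p^{v_p(a-b)}-1$. Therefore
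$$p^{2n}\leq D+2\sum_{i=1}^Dp^{v_p(i)}\leq D(3+2\log_pD).$$
For large $n$ this forces $D\geq2p^{n+c}$, as required. ∎

**Proposition 5.2.** *For large $c$, the representation $\mathcal V=z^c\mathcal A$ is nonzero and satisfies $z\mathcal V=\mathcal V$.*

*Proof.* On $\mathcal A$ we have $z_\beta=z^2$. So (W2) gives $\mathcal A[z^{-1}]\cong\mathrm{Ind}_P^G\Sigma$, where $\Sigma$ is the cokernel of
$$z_\alpha(1-\tau_\alpha):\mathrm{ind}_{M^0}^M\mathrm{st}_M\longrightarrow\mathrm{ind}_{M^0}^M1 .$$
By [AHeV, Thm. 1.1], this operator is supported on the single double coset of the minuscule element $\lambda_\alpha$. It therefore identifies $\mathrm{st}_M$ with the functions of sum zero on $p+1$ neighbouring cosets. As the tree of $M$ is connected, $\Sigma=R[M/M^0M']\cong R[\mathbb Z]$.

The image of $\mathcal A$ in $\mathcal A[z^{-1}]$ contains $f_s$ for some basis vector $s$ of $\Sigma$. The group $M'=\mathrm{SL}_2(\mathbb Q_p)$ fixes $s$. It acts transitively on the lattices of covolume one in $\bar N\cong\mathbb Q_p^2$. By Lemma 5.1, the image contains $C_c^\infty(\bar N,Rs)$. Translating by $M$, we see that it contains $C_c^\infty(\bar N,\Sigma)$, which generates $\mathrm{Ind}_P^G\Sigma$.

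So $\mathcal A\to\mathcal A[z^{-1}]\neq0$ is surjective. If $v$ generates $\mathcal A$, it follows that $z^c(v-zv')=0$ for some $c$ and some $v'\in\mathcal A$. ∎

### 5.2. Invariants of $Y/\theta Y$

**Lemma 5.3.** *The $R[z]$-module $Y^I/\theta Y^I$ is free of finite rank. Every $I$-fixed vector of $Y/\theta Y$ outside it generates a representation of positive rank.*

*Proof.* The weight $\mathrm{st}$ is projective for $\mathrm{PGL}_3(\mathbb F_p)$, so $Y$ is a $\mathcal Z[G]$-direct summand of $X$. It suffices to treat $X$.

We first show that $\mathcal H$ is free over $\mathcal Z$. For $\delta>0$, let $k_\delta(w)$ be the integer part of $\delta$ on $w\mathcal C$. Then $\ell(w)=\sum|k_\delta(w)|$. Put $S(w)=\{\delta:k_\delta(w)<0\}$.

By (2.1), $z_\lambda T_w$ is, up to shorter terms, the sum of the $T_{\mu w}$ with $\mu\in W_0\lambda$ and $\ell(\mu w)=\ell(\mu)+\ell(w)$. All these $\mu$ satisfy $S(\mu w)\supset S(w)$. Equality holds for exactly one of them, namely the one whose translation vector lies in the closed Weyl chamber containing $w\mathcal C$. The alcoves of a Weyl chamber form a free set, with finitely many generators, under the monoid of coweights in its closure. Freeness of $\mathcal H$ follows by triangularity.

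Now let $x\in(X/\theta X)^I$ lie outside $\mathcal H/\theta\mathcal H$. Its boundary
$$\xi=(\xi_w)\in H^1(I,X)=\bigoplus_{w\in\mathcal N/T^1}\mathrm{Hom}(I\cap wIw^{-1},R)$$
is nonzero and is killed by $\theta$. Take $w$ of maximal length with $\xi_w\neq0$. Represent $\xi$ by a cocycle whose values are supported in length at most $\ell(w)$. Choose $U'$ as in Lemma 2.2(b). Then
$$I\cap wIw^{-1}=H_1H_2,\qquad H_1=T^1(I\cap U'),\quad H_2=wIw^{-1}\cap\bar U'.$$

The group $H_1$ acts trivially on $X_{U'}$. The image of $\xi$ in $\mathrm{Hom}(H_1,X_{U'})$ is killed by $\theta$, so it vanishes by Lemma 2.3. By Lemma 2.2(a), its coefficient at $U'wI$ is $\xi_w|_{H_1}$. Hence $\xi_w|_{H_2}\neq0$.

Form the functors $\mathbf H^i$ with $\bar U'$ in place of $\bar U$; by conjugation this does not change ranks. Consider the component of $\xi|_{I\cap\bar U'}$ in $R[\bar U'wI/I]=\mathrm{ind}_{H_2}^{\bar U'}1$. By Lemma 2.2(a) for $\bar U'$, it takes values in $\mathrm{ind}_{H_2}^{I\cap\bar U'}1$. Its class in
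$$\mathbf H^1(\mathrm{ind}_{H_2}^{\bar U'}1)=\mathrm{Hom}(H_2,R)$$
is therefore $\xi_w|_{H_2}$. So $[x]$ has nonzero boundary in $\mathbf H^1(X)$, which is free over $R[\Lambda]$ by (4.1). Thus $[x]$ is not torsion. ∎

### 5.3. Properties (A), (B) and (C)

**Proposition 5.4.** *The $z$-power torsion $\mathcal T$ of $\mathcal V$ is large, and $z\mathcal T=\mathcal T$. In particular (B) holds.*

*Proof.* The equality follows from $z\mathcal V=\mathcal V$.

Suppose that $\mathcal T=0$. Then $\mathcal V$ embeds in $\Pi_1/\theta\Pi_1$, whose $I$-invariants are killed by $\theta$ (Lemma 2.1). So $\mathcal V$ contains no $Y_\psi$, and it has rank zero. By Lemma 5.3, $\mathcal V^I$ lies in a free $R[z]$-module. This is impossible, since $z$ is bijective on $\mathcal V^I\neq0$.

Thus $\mathcal T^I\neq0$, and $\mathcal T$ has positive rank by Lemma 5.3. Take a non-torsion eigenvector $x\in\mathbf H^0(\mathcal T)$, with character $\psi$. Then $Y_\psi\subset\mathcal T$. If $p=2$, then $\psi=1$ and we are done. Let $p$ be odd.

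a/ *We show that $\psi=\gamma$.* The module $\mathbf H^0(Y)/\theta$ is torsion, so $x$ has nonzero boundary in $\mathbf H^1(Y)$. This boundary is killed by powers of the endomorphisms $z_\alpha$ and $z_\beta$. The space
$$H^1(\bar U^0,\mathrm{st})=\mathrm{Hom}(\bar U^1,R)$$
is the sum of the three distinct characters $\alpha,\beta,\gamma$ of $T^0$.

The $\alpha$-line is inflated from $H^1(\bar U^0/\bar N^0,\mathrm{st}^{\bar N^0})$. The space $\mathrm{st}^{\bar N^0}$ consists of functions $f_s$. By (4.2), $z_\beta$ acts on it as $\lambda_\beta^{-1}$ followed by the trace to $\bar N^0$. Corestriction of an inflated class is the inflation of its trace, so $z_\beta$ acts on the $\alpha$-part of $\mathbf H^1(Y)$ as $h_{\lambda_\beta}$. This operator is injective, so $\psi\neq\alpha$. Symmetrically, $\psi\neq\beta$.

b/ *We show that $Y_\gamma$ is large.* Let $D$ be the dual Weyl module of highest weight $(p-2)\gamma$. Its socle $\rho$ has parameter $(\gamma,\emptyset)$, and $D/\rho$ is the trivial character [Ja, II.8.20].

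We claim that $D^{\bar U^0}$ is the lowest weight line. The weight components of greatest height of a fixed vector are killed by $\mathrm{Lie}\,\bar U$. Viewed as functions on $\bar U$, they are $p$-th powers. Their weights are thus congruent to $-(p-2)\gamma$ modulo $p$, and so are nonzero. Hence these components lie in $\rho$, where only the lowest weight line is killed by $\mathrm{Lie}\,\bar U$. This proves the claim.

By (4.1), $\mathbf H^0(\mathrm{ind}_K^GD)=\mathbf H^0(Y_\gamma)$. Projection to the lowest weight extends the inclusion $Y_\gamma\subset\Pi_\gamma$ to a map $\mathrm{ind}_K^GD\to\Pi_\gamma$. Its kernel meets $Y_\gamma$ trivially, so it embeds in $Y_\Delta$ and has $\mathbf H^0=0$. By Lemma 4.1(a) the kernel is zero. Therefore
$$Y\sim Y_\Delta\preceq\mathrm{ind}_K^GD\sim Y_\gamma.$$

Finally, $\mathcal V$ is a $\mathcal Z[G]$-quotient of $Y_{\{\alpha\}}$ with $z\mathcal V=\mathcal V$. This gives (B). ∎

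**Proposition 5.5.** *The representation $Y_{\{\beta\}}/\mathcal JY_{\{\beta\}}$ is large, and (A) and (C) hold.*

*Proof.* By [GK1, Cor. 6.1], the Koszul complex of $Y_\Delta$ at any maximal ideal of $\mathcal Z$ has no higher homology. So $\mathrm{Tor}_1^{\mathcal Z}(Y_\Delta,-)$ vanishes on modules of finite length, and
$$a\mathcal L_\Delta\cap b\mathcal L_\Delta=ab\mathcal L_\Delta\qquad\text{for coprime }a,b\in\mathcal Z.\tag{5.1}$$

The kernel of $\mathcal A\to\mathcal B$ is killed by $\theta_\beta$, which acts as $z^4-z$. Its intersection with $\mathcal T$ is thus killed by $z$. So the image of $\mathcal T$ in $\mathcal B$ has $z\mathcal T=\mathcal T$ as a quotient. Hence some $\mathcal B[z^n]$ is large, and by filtering, $\mathcal B[z]$ is large.

We have $\mathcal J=(z,\theta)$, and multiplication by $z$ defines a map
$$\mathcal B[z]\longrightarrow\mathcal L_{\{\beta\}}/\mathcal J\mathcal L_{\{\beta\}}.$$
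It is injective. Indeed, if $zx=zy_1+\theta y_2$ with $y_i\in\mathcal L_{\{\beta\}}$, then (5.1) gives $x-y_1\in\theta\mathcal L_\Delta\subset\mathcal L_{\{\beta\}}$. This proves the first assertion, and (C) follows from it.

The representation $\mathcal L_\Delta/\theta_\alpha$ surjects onto $\mathcal B$, so it is large. Symmetrically, $\mathcal L_\Delta/\theta_\beta$ is large. By (5.1), their direct sum embeds in $\mathcal L_\Delta/\theta_\alpha\theta_\beta$. This proves (A). ∎

## 6. Proof of Theorem 2

### 6.1. Semisimple rank at least two

We may divide $G$ by its connected centre. The quotient map is surjective on $F$-points and on pro-$p$ Iwahori subgroups, and inflation is compatible with the $z_\lambda$. So inflation preserves both the failure of (2) and the hypothesis of Corollary 3.2. For semisimple $G$, every irreducible representation has a central character.

If $F\neq\mathbb Q_p$, apply Propositions 4.6 and 4.3.

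For $\mathrm{PGL}_3(\mathbb Q_p)$, apply Propositions 5.4, 5.5 and 4.3 with $\mathcal S=Y_{\{\beta\}}/\mathcal JY_{\{\beta\}}$. This $\mathcal S$ is $\pi(\rho,\chi)$ for the supersingular character $\chi$, which gives the last assertion of the theorem.

Let $G=\mathrm{PGL}_n(\mathbb Q_p)$ with $n\geq4$. Every simple root belongs to a Levi subgroup $M$ of type $A_2$, and the quotient of $M$ by its centre is $\mathrm{PGL}_3(\mathbb Q_p)$. The group $\Lambda_M$ has index $3$ in $\Gamma=M/M^0M'$. So the exact functor $E\mapsto E\otimes R[\Gamma]$ takes the representation $Y_J$ of §5 to $(Y_J^M)^3$. By Lemma 2.1, for $\delta\in\Delta_M$ it takes $z_\delta$ to $z_\delta$, up to a translation of $R[\Gamma]$. With $Y^M=Y^M_\emptyset$, Proposition 5.5 gives
$$Y^M\preceq(Y^M_{\{\beta\}}/z_\delta)^3,\qquad (Y^M)^6\preceq(Y^M)^3 .$$

The first relation shows that $Y^M_{\{\beta\}}/z_\delta$ is large. By Lemma 4.4(b), property (C) holds for $G$.

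By the second, $(Y^M)^6$ has a three-step filtration with quotients $\preceq Y^M$. The functor $\mathbf H^0(-)^{T^0}$ is left exact, so it has rank at least two on one of these quotients. Lemma 4.1(b) gives (A) for $M$. Lemma 4.4(c) then gives (A) and (B) for $G$, and Proposition 4.3 applies.

### 6.2. Semisimple rank at most one

For a torus, $\mathcal J=0$ and there is nothing to prove. In rank one we follow the idea of [BL]. Write $\Lambda=\Lambda_G\oplus\mathbb Z\lambda$ with $\lambda$ dominant, and put $z=z_\lambda$. Let $V$ be irreducible with a central character.

We claim that $V^I$ is a torsion $R[z]$-module. Suppose not. Every sufficiently long $w$ can be written $w_1\lambda w_2$ with lengths adding, so $\mathcal H/\mathcal HT_\lambda\mathcal H$ is finite over $R[\Lambda_G]$. Hence $V^IT_\lambda$ contains a non-torsion vector $v$. By (2.1),
$$vz=vT_\lambda=\sum_{u\in\bar U^1/\lambda^{-1}\bar U^1\lambda}u\lambda^{-1}v .$$
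So $[v]\in\mathbf H^0(V)$ is not torsion over $R[h_\lambda]$. Apply Lemma 4.1(b) to a non-torsion $T^0$-eigencomponent of $[v]$. We get $\phi:Y_\psi\to V$ with $\phi(gy_\psi)\neq0$ for all nonzero $g\in R[z]$.

Let $\bar Y$ and $\bar\Pi=\mathrm{Ind}_B^GR[z^{\pm1}]$ be the specializations of $Y_\psi$ and $\Pi_\psi$ at the character by which $\Lambda_G$ acts on $V$. The quotient $\Pi_\psi/Y_\psi$ is graded by $G/KG'$, so it is free over $R[\Lambda_G]$. Hence $\bar Y\subset\bar\Pi$.

As in Lemma 4.1(a), every nonzero subrepresentation of $\bar\Pi$ contains $g\bar Y$ for some nonzero $g\in R[z]$. So $\phi$ induces an isomorphism $\bar Y\cong V$. But the nonzero map $\bar Y\to\bar\Pi/(z-1)$ kills $(z-1)\bar Y\neq0$, which contradicts irreducibility. This proves the claim.

If $V^I$ is not supersingular, then $z$ has a nonzero eigenvalue on it, and (2′) fails. By §3.2, $V\subset\mathbb I(\sigma)$ for an irreducible representation $\sigma$ of $T$. Such a $\sigma$ is a character, so $V$ is not supercuspidal. ∎

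## 7. Summary

| Irreducible representation | Group | Result |
|---|---|---|
| admissible | any | (1) ⇔ (2) ⇔ (3), by [OV] |
| arbitrary | any | (2) ⇒ (2′) ⇔ (3) ⇒ (1) |
| $\mathrm{End}_G(V)=R$ | any | (1) ⇔ (2′) ⇔ (3) |
| with central character | split, semisimple rank $\le1$ | (1) ⇔ (2) ⇔ (3) |
| with central character | $\mathrm{GL}_n(F)$, $n\geq3$ | (1) and (3) do not imply (2) |
| with central character | split, semisimple rank $\geq2$, $F\neq\mathbb Q_p$ | (1) and (3) do not imply (2) |
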